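\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\MSOL}{\mathbf{MSOL}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title[Splitting Formulas and Distinguishing Power]
{Splitting Formulas and the Distinguishing Power of Graph Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Most graph polynomials obey a splitting formula at articulations, and so the
rows of their connection matrices are linearly dependent. We determine the
minor-closed classes, closed under clique-sums, on which such a dependence
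prevents an invariant from being complete. They are exactly the classes which
contain $K_5$.

In such a class a single linear relation produces non-isomorphic graphs with
the same value. If the class is proper, almost every graph in it has such a
mate. This holds already for tree-width $4$, and it applies to every graph
polynomial definable in Monadic Second Order Logic, to partition functions,
to the $U$-polynomial, and to any finite list of these.

Conversely, we construct a complete invariant of $K_5$-minor-free graphs whose
connection matrix has rank only $O(n)$ on the rooted graphs with at most $n$
vertices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation: Graphs with the Same Polynomial}
A graph invariant $f$ is \emph{complete} on a class $\cC$ if it takes different
values on non-isomorphic graphs of $\cC$. Non-isomorphic graphs with the same
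value are \emph{$f$-mates}.

P. Tittmann, I. Averbouch and J.A. Makowsky, \cite{TAM}, introduced the subgraph
component polynomial
\[
Q(G;x,y)=\sum_{A\subseteq V(G)}x^{|A|}y^{k(G[A])},
\]
where $k$ counts components. They showed that $Q$ separates graphs which several
classical polynomials do not, exhibited $Q$-mates, and asked which classes of
graphs are determined by $Q$. They also proved a splitting formula. If
$A\cdot B$ arises by gluing $A$ and $B$ at a vertex $v$, then
\begin{equation}\label{eq:Q}
Q(A\cdot B)=Q(A-v)Q(B-v)+
\frac{\bigl(Q(A)-Q(A-v)\bigr)\bigl(Q(B)-Q(B-v)\bigr)}{xy}.
\end{equation}
In their conclusions they suggested that such formulas may help in analyzing
distinguishing power.

For individual polynomials this has been carried out. A.J. Schwenk,
\cite{Schwenk}, found two rooted trees which can be exchanged in any graph
without changing the spectrum, and deduced that almost all trees have cospectral
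mates. Makowsky and V. Rakita, \cite{MR}, applied this method on addable classes
to the characteristic, domination and edge elimination polynomials. Each of
these proofs starts from a pair of small graphs found for the polynomial at hand.

For a general theory of graph polynomials, \cite{Zoo,Meta}, one would like to
know whether the splitting formula alone is responsible. On rooted trees it is
not, since recursively defined polynomials can be complete there, \cite{Liu}.

\subsection{Splitting as an Obstruction}
A formula like (\ref{eq:Q}) makes the rows of the connection matrix of
\cite{FLS} linearly dependent. We take this dependence as the only hypothesis,
and say that the invariant \emph{splits}. We obtain the following.
\begin{itemize}
\item No invariant which splits on the graphs of tree-width at most $4$ is
complete on them. The same holds for every addable minor-closed class containing
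these graphs (Theorems \ref{th:limbs} and \ref{th:mates}).
\item If such a class is proper, all but an exponentially small fraction of its
graphs have linearly many mates (Theorem \ref{th:mates}). This covers every
polynomial definable in Monadic Second Order Logic, $\MSOL$
(Corollary \ref{cor:zoo}).
\item The $K_5$-minor-free graphs, which include the planar graphs and the graphs
of tree-width at most $3$, have a complete invariant which splits. It has a
splitting formula with a bounded number of terms, whose coefficients depend on
the order of the smaller part (Theorem \ref{th:complete}).
\item Hence a minor-closed class which is closed under clique-sums has a complete
splitting invariant if and only if it excludes $K_5$ (Theorem \ref{th:main}).
\end{itemize}
The complete invariant is obtained by generic choices. We do not claim that it
is definable in $\MSOL$, see Problem \ref{pr:finite}.

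\subsection*{Outline of the paper}
Section \ref{se:rank} contains the definitions and the main theorem.
In Section \ref{se:mates} we construct mates.
In Section \ref{se:terms} we encode $K_5$-minor-free blocks by terms, and in
Section \ref{se:indep} we show that forming terms preserves linear independence.
In Section \ref{se:complete} we construct the complete invariant.
Section \ref{se:conclu} lists open problems.

\section{Splitting Formulas and Connection Rank}\label{se:rank}

\subsection{Invariants which Split}
Graphs are finite and simple, and $|G|$ is the number of vertices of $G$.
A \emph{rooted graph} has one distinguished vertex, and a \emph{limb} is a
connected rooted graph. We write $A\cdot B$ for the result of identifying the
roots of $A$ and $B$.

A minor-closed class is \emph{addable} if it contains $K_2$ and is closed under
disjoint unions and under gluing at a vertex. It is \emph{proper} if it omits
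some graph. It is \emph{closed under clique-sums} if it is closed under gluing
along complete subgraphs.

Let $\cC$ be addable and minor-closed, and let $f$ be an invariant on $\cC$ with
values in a vector space over some field. For a graph polynomial we take a field
of rational functions. The \emph{row} of a limb $A\in\cC$ is the function
$B\mapsto f(A\cdot B)$ on the rooted graphs of $\cC$. Let $\rho_f(n)$ be the
dimension of the span of the rows of the limbs with at most $n$ vertices.

We say that $f$ \emph{splits} on $\cC$ if there are pairwise non-isomorphic limbs
$A_0,\dots,A_t\in\cC$ and scalars $\lambda_i$ such that
\begin{equation}\label{eq:relation}
f(A_0\cdot B)=\sum_{i=1}^t\lambda_i f(A_i\cdot B)
\qquad\text{for all rooted }B\in\cC.
\end{equation}
There are at least $2^{n-2}$ rooted trees with $n$ vertices. So $f$ splits
whenever $\rho_f(n)=o(2^n)$.

\begin{proposition}\label{prop:examples}
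Every finite tuple of the following invariants splits on every addable
minor-closed class:
\begin{enumerate}
\item graph polynomials definable in $\MSOL$, where edge sets and modular counting
are allowed, for example $Q$ and the Tutte polynomial;
\item partition functions with finitely many spins and indeterminate weights;
\item the $U$-polynomial of \cite{NW}, which determines the chromatic symmetric
function.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1), $\rho_f$ is bounded by the Finite Rank Theorem of \cite{GKM,KM}.
In (2), summing over the spin of the root bounds $\rho_f$ by the number of spins.
The $U$-polynomial counts edge sets by their size and the orders of their
components. So the row of $A$ is a linear function of these counts for $A$,
refined by the order of the root component. By the bound on the number of integer
partitions, $\rho_U(n)=\exp(O(\sqrt n))$. Finally, the rank of a tuple is at most
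the sum of the ranks.
\end{proof}

\subsection{The Dichotomy}
Following \cite{MR}, $f$ is \emph{weakly distinguishing} on $\cC$ if the
proportion of graphs of $\cC$ on $\{1,\dots,n\}$ which have an $f$-mate in $\cC$
tends to $1$.

\begin{theorem}[Dichotomy]\label{th:main}
Let $\cC$ be an addable minor-closed class which is closed under clique-sums.
\begin{enumerate}
\item If $K_5\in\cC$, then no invariant which splits on $\cC$ is complete on
$\cC$. If $\cC$ is also proper, every such invariant is weakly distinguishing on
$\cC$.
\item If $K_5\notin\cC$, then $\cC$ has a complete invariant $f$ with
$\rho_f(n)=O(n)$. In particular, $f$ splits.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (1), $\cC$ contains all graphs of tree-width at most $4$, and Theorem
\ref{th:mates} below applies. In case (2) the graphs of $\cC$ are
$K_5$-minor-free, and we restrict the invariant of Theorem \ref{th:complete}.
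\end{proof}

\section{Mates in Tree-Width Four}\label{se:mates}

A relation (\ref{eq:relation}) has many terms and arbitrary coefficients. We turn
it into an equality of two rows. For this we build a graph around a single copy
of a limb $A$, which has a certain symmetry exactly when $A$ is one of
$A_1,\dots,A_t$.

\subsection{A Network which Compares Limbs}
A \emph{network} is a connected vertex-colored graph $Y$ with two terminals
$s_+,s_-$ of the same color. Exchanging their names gives $\overline Y$.
Isomorphisms preserve the colors and each terminal. We call $Y$ \emph{symmetric}
if $Y\cong\overline Y$.

Let $Y_1,Y_2,Y_3$ be disjoint networks with terminals $s^i_\pm$, where indices
are read modulo $3$. We form a network $[Y_1,Y_2,Y_3]$ as follows. Add vertices
$x_1,x_2,x_3,u_+,u_-$ and new terminals $s_+,s_-$. For every $i$ and every
$\varepsilon=\pm1$ add
\begin{itemize}
\item the edges $s^i_\varepsilon x_i$ and $s^i_\varepsilon u_\varepsilon$;
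\item a path $x_i\,p_{i,\varepsilon}\,q_{i,\varepsilon}\,x_{i+\varepsilon}$ with
two new inner vertices, and the edge $p_{i,\varepsilon}s_\varepsilon$.
\end{itemize}
The new vertices get five new colors, one for each of the letters $x,u,s,p,q$.
The construction is in the spirit of the parity gadgets of \cite{CFI}.

\begin{lemma}\label{le:compare}
Let $P$ be a network which is not symmetric. Then $[Y,P,\overline P]$ is
symmetric if and only if $Y$ is symmetric, or $Y\cong P$, or $Y\cong\overline P$.
\end{lemma}

\begin{proof}
A color-preserving automorphism of the graph $[Y_1,Y_2,Y_3]$ permutes the $x_i$
by some $\pi\in\Sym_3$, and sends $u_\varepsilon$ to $u_{\eta\varepsilon}$ for
some sign $\eta$. It maps $Y_i$ to $Y_{\pi(i)}$ if $\eta=+1$, and to
$\overline{Y}_{\pi(i)}$ if $\eta=-1$. Since
$\pi(i+\varepsilon)=\pi(i)+\operatorname{sgn}(\pi)\varepsilon$, it exchanges $s_+$
and $s_-$ exactly when $\pi$ is odd. Conversely, $\pi$, $\eta$ and three such
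isomorphisms always define an automorphism.

Now let $(Y_1,Y_2,Y_3)=(Y,P,\overline P)$. The transposition $(23)$ forces
$\eta=-1$, and it occurs exactly when $Y$ is symmetric. The transpositions $(12)$
and $(13)$ force $\eta=+1$. They occur exactly when $Y\cong P$ and
$Y\cong\overline P$, respectively.
\end{proof}

\subsection{Indistinguishable Limbs}

\begin{theorem}\label{th:limbs}
Let $\cC$ be an addable minor-closed class containing all graphs of tree-width at
most $4$, and let $f$ split on $\cC$. Then there are non-isomorphic limbs
$L_+,L_-\in\cC$, with the same underlying graph, such that
\[
f(L_+\cdot B)=f(L_-\cdot B)\qquad\text{for all rooted }B\in\cC.
\]
\end{theorem}

\begin{proof}
Fix a relation (\ref{eq:relation}). For a limb $A$, give its root color $1$ and
its other vertices color $0$. Add two adjacent terminals $s_+,s_-$ of color $2$
and join $s_+$ to the root. This network $Y_0(A)$ is not symmetric. For
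$j=1,\dots,t$ put
\[
Y_j(A)=\bigl[\,Y_{j-1}(A),\ Y_{j-1}(A_j),\ \overline{Y_{j-1}(A_j)}\,\bigr],
\]
using the next five integers as the new colors.

The vertices of colors $0$ and $1$ in $Y_j(A)$ induce one copy of $A$, together
with a multiset of limbs which does not depend on $A$. So the colored graph
$Y_j(A)$ determines $A$. By Lemma \ref{le:compare} and induction on $j$,
\begin{equation}\label{eq:sym}
Y_j(A)\text{ is symmetric}\iff A\text{ is isomorphic to one of }A_1,\dots,A_j.
\end{equation}

Next we remove the colors. Let $M$ exceed all degrees in $Y_t(A_0)$. Attach $cM$
pendant vertices to every vertex of color $c$ in $Y_t(A)$, and let $L_\pm(A)$ be
the resulting graph rooted at $s_\pm$. By (\ref{eq:sym}),
$L_+(A_i)\cong L_-(A_i)$ for $1\le i\le t$.

Suppose that $L_+(A_0)\cong L_-(A_0)$. The isomorphism preserves colors, because
the color of a vertex $w$ is $\lfloor\deg(w)/M\rfloor$. After permuting pendant
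vertices with a common neighbor, it preserves the set of added vertices. It then
restricts to a symmetry of $Y_t(A_0)$, which contradicts (\ref{eq:sym}).

If all limbs in $Y_t(A)$ are replaced by single vertices, the tree-width is at
most $4$. Indeed, for $[Y_1,Y_2,Y_3]$ start with the bag
$\{s_+,s_-,x_1,x_2,x_3\}$. Attach to it the bags
$\{x_i,x_{i+\varepsilon},s_\varepsilon,p_{i,\varepsilon},q_{i,\varepsilon}\}$ and
$\{x_1,x_2,x_3,u_+,u_-\}$. Attach to the last one the three bags
$\{x_i,u_+,u_-,s^i_+,s^i_-\}$, and continue in each $Y_i$.

Hence for every rooted $B\in\cC$ there are rooted graphs $B_\pm\in\cC$,
independent of $A$, such that $L_\pm(A)\cdot B$ and $A\cdot B_\pm$ are the same
unrooted graph. Applying (\ref{eq:relation}) to $B_+$ and to $B_-$ gives
\begin{align*}
f(L_+(A_0)\cdot B)&=\sum_{i=1}^t\lambda_if(L_+(A_i)\cdot B)\\
&=\sum_{i=1}^t\lambda_if(L_-(A_i)\cdot B)=f(L_-(A_0)\cdot B).
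\end{align*}
So we can take $L_\pm=L_\pm(A_0)$.
\end{proof}

\subsection{Random Graphs}
A \emph{pendant copy} of a limb $H$ in $G$ is an induced copy of $H$ which is
joined to the rest of $G$ by exactly one edge, at its root. We use the following
theorem of C. McDiarmid, A. Steger and D. Welsh, \cite{MSW}, which applies to
proper minor-closed classes by \cite{NSTW}; see also \cite[Section 3]{MR}.
Let $\cC$ be proper, addable and minor-closed, and let $H\in\cC$ be a limb. Then
there is $\alpha>0$ such that, for large $n$, a uniformly random graph of $\cC$ on
$\{1,\dots,n\}$ has at least $\alpha n$ pendant copies of $H$ with probability at
least $1-e^{-\alpha n}$. The use we make of it follows \cite{Schwenk,MR}.

\begin{theorem}\label{th:mates}
Under the hypotheses of Theorem \ref{th:limbs}, $f$ is not complete on $\cC$.
If $\cC$ is proper, there is $\alpha>0$ such that, for large $n$, all but a
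fraction $e^{-\alpha n}$ of the graphs of $\cC$ on $\{1,\dots,n\}$ have at least
$\alpha n$ pairwise non-isomorphic $f$-mates in $\cC$.
\end{theorem}

\begin{proof}
Let $h=|L_+|$. Let $\nu(G)$ count the pendant copies of $L_+$ which lie in
components of $G$ with more than $2h$ vertices. Two sides of bridges in a
component are nested, or disjoint, or cover the component. So in a component with
more than $2h$ vertices, distinct pendant subgraphs of order $h$ are disjoint and
non-adjacent. Replacing one counted copy of $L_+$ by $L_-$ therefore lowers $\nu$
by exactly one. It preserves $f$ and membership in $\cC$. Thus $G$ has at least
$\nu(G)$ pairwise non-isomorphic mates.

Let $H$ be $L_+$ with a path of $2h$ new vertices attached to its root, rooted at
the far end. Then $\nu(H)\ge1$, so $f$ is not complete. Distinct pendant copies of
$H$ contain distinct counted copies of $L_+$, so the quoted theorem gives the
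second statement.
\end{proof}

\begin{corollary}\label{cor:zoo}
Let $\cC$ consist of the graphs of tree-width at most $k$, where $k\ge4$, or of
the $K_t$-minor-free graphs, where $t\ge6$. Fix finitely many of the invariants in
Proposition \ref{prop:examples}. Then almost every graph of $\cC$ agrees in all of
them with a non-isomorphic graph of $\cC$.
\end{corollary}

\begin{remark}
If $\rho_f\le t$, we may take paths with at most $t+1$ vertices as the $A_i$.
The proof then gives mates of tree-width at most $4$ with $O(t\,3^t)$ vertices.
This applies to the general partition function with $t$ spins, whose
incompleteness was conjectured by K. Markstr\"om, \cite{Mar}.
\end{remark}

\section{Separators in $K_5$-Minor-Free Graphs}\label{se:terms}

In Lemma \ref{le:compare} the vertices $u_+,u_-$ can be exchanged while
$x_1,x_2,x_3$ stay fixed. Without a $K_5$ minor the local symmetries are much
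more restricted. We record the restrictions in this section.

\subsection{Skeletons and Terms}
A \emph{skeleton} is a graph with a list of $k\le3$ distinct vertices, its
\emph{terminals}, and a finite set of \emph{slots}. Each slot has one, two or three
vertices as its \emph{ends}. An isomorphism of skeletons acts on vertices and
slots, and preserves edges, ends and the set of terminals. It is \emph{ordered} if
it also preserves the order of the terminals.

A \emph{bond} has two or three terminals, no other vertices and no edges. It has
at least one slot, and each slot has all terminals as its ends. A skeleton is
\emph{admissible} if it is a bond, or if its automorphism group $\Gamma$ satisfies
one of the following:
\begin{enumerate}
\item[(a)] $k\le1$, and $\Gamma$ has a cyclic subgroup of index at most $120$;
\item[(b)] $k=2$, and $\Gamma$ embeds in $\Z_2\times\Z_2$;
\item[(c)] $k=2$, $|\Gamma|=8$, and every slot has at most two ends and a
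stabilizer of order at most $2$;
\item[(d)] $k=3$, and $\Gamma$ acts faithfully on the terminals.
\end{enumerate}

Let $\cL$ be a set of \emph{labels}. \emph{Terms} are defined recursively. A term
$N$ is an admissible skeleton with a \emph{child} in each slot. If the slot has
one end, the child is a label. Otherwise it is a term, whose terminals are matched
bijectively with the ends.

Fix an order of the ends of each slot $e$ of $N$. We write $N(e)$ for the child in
$e$, with its terminals listed in this order. If $\gamma$ is an isomorphism from
the skeleton of $N$ to that of $N'$, then $N'(\gamma e)$ is read in the order
transported by $\gamma$. We identify $N$ and $N'$ if some ordered $\gamma$
satisfies $N'(\gamma e)=N(e)$ for all $e$.

\subsection{Wide Triples}
Let $V_8$ be the $8$-cycle with its four long diagonals. By Wagner's theorem,
\cite{Wagner}, every edge-maximal $K_5$-minor-free graph with at least four
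vertices arises from plane triangulations and copies of $V_8$ by gluing along
edges and triangles.

A set $Z$ of three vertices of $D$ is \emph{wide} if $D-Z$ has at least three
components. To \emph{cut} $D$ at $Z$ is to replace it by the graphs $D_C$, one for
each component $C$ of $D-Z$, where $D_C$ is $D[C\cup Z]$ with $Z$ completed to a
triangle. The resulting decomposition is known from isomorphism testing,
cf.\ \cite{DNTW}. We prove what we need.

\begin{lemma}\label{le:wide}
Let $D$ be $3$-connected and $K_5$-minor-free, and neither $K_{3,3}$ nor $V_8$.
Cutting at wide triples as long as possible gives parts which do not depend on the
order of the cuts. The parts and the wide triples of $D$, joined by containment,
form a tree decomposition. Every part is $3$-connected and planar, and the wide
triples of $D$ in it bound faces.
\end{lemma}

\begin{proof}
If $Z$ is wide, every component of $D-Z$ is adjacent to all of $Z$. Suppose that
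$Z$ separates two vertices of a wide triple $Z'$. Then every component of $D-Z'$
meets $Z$. So there are exactly three, each with one vertex of $Z$, and
$Z\cap Z'=\emptyset$. The same follows with $Z$ and $Z'$ exchanged. The
intersection of a component of $D-Z$ with one of $D-Z'$ has at most two outside
neighbors, so it is empty. Hence $D=K_{3,3}$, which was excluded.

Thus every other wide triple lies in exactly one piece $D_C$. Each piece is
$3$-connected, since paths through other components can be rerouted along the
triangle. It is a minor of $D$, since the triangle arises by contracting two other
components into two vertices of $Z$. A triple $Z'\ne Z$ of $D_C$ leaves equally
many components in $D_C$ and in $D$, while $D_C-Z$ is connected.

By induction every wide triple of $D$ is cut exactly once, and we obtain a tree
decomposition. Its parts are the maximal vertex sets which no wide triple
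separates. A part has no wide triple of its own, and the triangles along which it
was cut do not separate it. No part is $V_8$, because $V_8$ has no triangle.

Extend a part $P$ to an edge-maximal $K_5$-minor-free graph $P^+$ on the same
vertices. Since $P$ is $3$-connected and not $V_8$, the graph $P^+$ is glued from
plane triangulations along triangles only. We may assume that these triangulations
have no separating triangles. A triangle lying in three of them would be wide in
$P$. So they are glued in pairs along faces, and $P^+$ is planar. Finally, a
non-separating triangle of $P$ bounds a face.
\end{proof}

\subsection{Blocks as Terms}
A \emph{labeled block} is $K_2$ or a $2$-connected graph, with at most one root
and with a label at every other vertex.

\begin{proposition}\label{prop:terms}
Every $K_5$-minor-free labeled block can be assigned a term, whose only terminal
is the root if there is one. Two labeled blocks get the same term if and only if
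they are isomorphic. Each labeled vertex fills exactly one slot, and the rest of
the term does not depend on the labels.
\end{proposition}

\begin{proof}
An edge is represented by the term with two adjacent terminals and no slots. The
block $K_2$ gets a skeleton with one slot for its edge and one for each labeled
vertex.

We shall root tree decompositions whose nodes are alternately parts and
separators. The nodes containing all the current terminals form a subtree. We take
its center as the root, and of two central nodes we take the part.

A $2$-connected graph has a canonical tree decomposition into parts and pairs,
\cite{Tutte}. When the pairs are made into edges, each part is a minor of the
graph, and is a cycle or $3$-connected. Root this tree. Each pair becomes a bond,
whose children are the parts just below it and the edge on the pair, if there is
one. Each part becomes a skeleton. Its terminals are its parent pair, or those of
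the block if it has no parent. It has a slot for each non-terminal vertex, holding
the label. It also has a slot for each edge other than the parent pair, holding
the bond of a child pair or else the edge itself. If the root of the tree is a
pair, we place its bond in a slot of a skeleton on these two vertices, which also
has slots for their labels.

Now consider a skeleton whose graph $D$ is as in Lemma \ref{le:wide}, and root the
tree of that lemma. Move each slot to the highest node containing its ends. Each
triple becomes a bond, whose children are the parts just below it. Each part
becomes a skeleton, with a further slot for the bond of each child triple. Its
terminals are its parent triple, or those of $D$ if it has no parent. If the root
is a triple, we again place its bond in a skeleton on these three vertices, which
has the terminals of $D$ and the slots moved to the root.

All steps commute with isomorphisms, and the labeled block is recovered from the
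term by gluing. It remains to check admissibility. Outside bonds, distinct slots
have distinct sets of ends, so $\Gamma$ is a group of graph automorphisms.
Skeletons which are cycles or have at most three vertices satisfy (a) or (b).

The automorphism group of a $3$-connected planar graph embeds in $O(3)$,
\cite{Mani}. So it has order at most $120$ or a cyclic subgroup of index at most
$4$, which gives (a). An automorphism fixing both ends of an edge and a face at
this edge is the identity. This gives (b) when the terminals form an edge, and (d)
when they bound a face.

The group of $V_8$ is dihedral of order $16$, with edge stabilizers $\Z_2$ and
$\Z_2\times\Z_2$. The group of $K_{3,3}$ has order $72$. Its edge stabilizer has
order $8$, and all its orbits on the other vertices and edges have size $4$. This
gives (c).
\end{proof}

\section{Linear Independence of Terms}\label{se:indep}

Put $r=2^{14}$. Suppose that each label $a\in\cL$ has a vector $v(a)\in\R^r$, and
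that any $r$ or fewer distinct labels have linearly independent vectors. Let
$\cV_k$ be the real vector space generated by the terms with $k$ terminals, subject
to multilinearity in the labels. That is, whenever $\sum\lambda_iv(a_i)=0$ and the
terms $N_i$ arise by putting $a_i$ into one fixed label position of a term, we
impose $\sum\lambda_iN_i=0$.

\begin{theorem}[Independence]\label{th:indep}
For $k\le1$, any $r$ or fewer distinct terms are linearly independent in $\cV_k$.
\end{theorem}

The same number $r$ appears in the hypothesis and in the conclusion, so the
theorem can be iterated.

\subsection{The Induction}
The group $\Sym_k$ acts on terms and on $\cV_k$ by reordering the terminals. The
orbit $[N]$ of a term is its \emph{type}. A label is a type with one member. Put
$b=r-20$. We prove the following for all $k$, by induction on the height of the
terms.
\begin{enumerate}
\item[(I)] The averages of at most $r$ distinct types are linearly independent.
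\item[(II)] Distinct members of a type remain distinct modulo the span of the
members of at most $b-1$ other types.
\item[(III)] The members of at most $b-1$ types are linearly independent.
\end{enumerate}
These hold for labels, and (I) contains Theorem \ref{th:indep}. We now consider
finitely many terms, and assume (I)--(III) for their children, in the space
$\R^r\oplus\cV_2\oplus\cV_3$.

We shall use (II) as follows. Let $Y$ be a type of children, and let $W$ be a set
of at most $b-1$ other types. Modulo the span of $W$, the members of $Y$ are
distinct and span a real representation of a symmetric group. They lie on a sphere
for an invariant inner product. By (I), some linear functional vanishes on $W$ and
equals $1$ on $Y$. Hence for each $y_0\in Y$ there is a linear functional which
vanishes on $W$ and has the values
\begin{equation}\label{eq:sphere}
y\longmapsto\|y-y_0\|^2=2\|y_0\|^2-2\langle y,y_0\rangle\qquad(y\in Y).
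\end{equation}
It vanishes at $y_0$ and is positive on the rest of $Y$.

\subsection{Tests}
The \emph{content} of a term is the isomorphism class of its skeleton, together
with the multiset of the types of its children. It is constant on each type.
Suppose that $N$ and $N'$ have isomorphic skeletons but different contents. Then
some type occurs more often among the children of $N'$ than among those of $N$. We
call it a \emph{witness} against the content of $N'$.

Fix a term $N$, a set $W$ of witnesses, and a set $S\supseteq W$ of fewer than $r$
types. By (I) there are linear functionals $\ell_Y$, for $Y\in S$, and $\ell_0$,
all constant on types, with these properties. The functional $\ell_Y$ is $1$ on
$Y$ and $0$ on the rest of $S$. The functional $\ell_0$ vanishes on $S$ and on none
of the other types under consideration.

Let $T$ be a set of slots of $N$ whose children have types in $S$. For $e\in T$,
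let $\varphi_e$ be any linear functional which vanishes on all types in
$W\setminus\{[N(e)]\}$. For $e\notin T$, let $\varphi_e=\ell_{[N(e)]}$ if
$[N(e)]\in S$, and $\varphi_e=\ell_0$ otherwise. These data define the \emph{test}
\[
\Phi(N')=\sum_\gamma\prod_e\varphi_e\bigl(N'(\gamma e)\bigr),
\]
where $\gamma$ runs over the ordered isomorphisms from the skeleton of $N$ to that
of $N'$. A test is multilinear in the labels, so it is a linear functional on
$\cV_k$.

\begin{lemma}\label{le:test}
\begin{enumerate}
\item $\Phi(N')=0$ if the skeletons are not isomorphic, or if $W$ contains a
witness against the content of $N'$.
\item There is a constant $\kappa\ne0$ such that, for all $N'$ with the content
of $N$,
\[
\Phi(N')=\kappa\sum_\gamma\prod_{e\in T}\varphi_e\bigl(N'(\gamma e)\bigr).
\]
Here $\gamma$ runs over the ordered isomorphisms which map the slots with types
outside $S$ onto the slots with types outside $S$, and which preserve the type at
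every remaining slot outside $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y\in W$. In a non-zero summand, $[N'(\gamma e)]=Y$ implies $[N(e)]=Y$. So $Y$
does not occur more often in $N'$ than in $N$, and (1) follows.

In (2), a non-zero summand maps the slots carrying $\ell_0$ to slots with types
outside $S$. Since the contents agree, it maps them onto these slots. So they
contribute a fixed factor $\kappa\neq0$. The remaining slots outside $T$ are mapped
to slots with types in $S$. Each contributes $1$ if its type is preserved, and $0$
otherwise.
\end{proof}

In what follows $W$ consists of one witness against each other content for which
one is needed. All tests then vanish on the other contents.

\subsection{Few Contents}
The next proof uses a Helly property of cosets. Its role in separating orbits was
pointed out by M. Domokos, \cite{Domokos}.

\begin{lemma}\label{le:few}
If at most $r$ types have at most $r/2$ different contents, then their members are
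linearly independent.
\end{lemma}

\begin{proof}
Two terms $N,N'$ of the same content \emph{agree} on a set $S_1$ of types if some
ordered isomorphism $\gamma$ satisfies $N'(\gamma e)=N(e)$ whenever
$[N(e)]\in S_1$. This is an equivalence relation.

We claim that distinct terms of the same content disagree on some set of at most
$240$ types. For bonds one type suffices. In the other cases we may assume that an
ordered isomorphism exists. The ordered isomorphisms then form at most $120$ cosets
of a cyclic group. Within each of these cosets, the isomorphisms which match the
children of a given type form a residue class or the empty set. These sets have no
common element, because $N\ne N'$. By the Chinese Remainder Theorem, at most two of
them already have no common element. This proves the claim.

Consider a linear relation with non-zero coefficients, and the terms of one content
in it. There are at most $6r<2^{17}$ of them. As long as two remain, add to $S_1$
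at most $240$ types on which they disagree, and keep only a smallest agreement
class. After at most $17$ steps a single term $N$ is left. It agrees on $S_1$ with
none of the others.

Put $S=W\cup S_1$, so that $|S|\le r/2+17\cdot240\le b-1$. Let $T$ contain all
slots with types in $S$. By (III) we can choose $\varphi_e$, for $e\in T$, to be
$1$ on $N(e)$ and $0$ on all other members of the types in $S$. By Lemma
\ref{le:test}, $\Phi(N)\neq0$, and $\Phi$ vanishes on all other terms of the
relation. This is a contradiction.
\end{proof}

\subsection{The Members of One Type}
Here we cannot spend further types on each functional $\varphi_e$, and we need
conditions (b)--(d).

\begin{lemma}\label{le:one}
Let $X$ be a type, and consider the tests of its members with witness set $W$.
\begin{enumerate}
\item If $|W|\le b-1$, these tests separate any two members of $X$.
\item If $|W|\le b-2$, then for each $N\in X$ some linear combination of these
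tests is non-zero on $N$ and zero on the rest of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\le1$ the type has one member, and we take $T=\emptyset$. Let $k\ge2$ and
$N\in X$.

\smallskip\noindent\emph{Bonds.}
Let $N_Y$ be the multiset of the children of type $Y$. Take $S=W\cup\{Y\}$, let $T$
consist of the slots of type $Y$, and use the same functional $\varphi$ in all of
them. For $g\in\Sym_k$, the value $\Phi(gN)$ is a fixed non-zero multiple of
\[
p_{g,Y}(\varphi)=\prod_{y\in gN_Y}\varphi(y).
\]
Modulo the span of $W\setminus\{Y\}$, the members of $Y$ are distinct by (II), and
$\ell_Y$ is $1$ on all of them. So they are pairwise non-proportional. By unique
factorization, different multisets $gN_Y$ give different polynomials in $\varphi$.
This proves (1).

For (2), let $H_Y\le\Sym_k$ be the stabilizer of $N_Y$. The stabilizer of $N$ is
$H=\bigcap_YH_Y$. If $H=H_Y$ for some $Y$, take the same $T$, and by (III) let
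$\varphi_e$ be the indicator of $N(e)$ on $Y$. Then $\Phi(gN)\ne0$ exactly for
$g\in H$.

Otherwise $k=3$, $H$ is trivial, and there are $Y,Y'$ such that $H_Y,H_{Y'}$ are
different groups of prime order. Take $S=W\cup\{Y,Y'\}$. Use one functional
$\varphi$ vanishing also on $Y'$ in the slots of type $Y$, and one functional
$\psi$ vanishing also on $Y$ in the slots of type $Y'$. Each has to vanish on at
most $b-1$ types, so (II) still applies. Now $\Phi(gN)$ is a fixed non-zero
multiple of $p_{g,Y}(\varphi)p_{g,Y'}(\psi)$.

There are at most three different polynomials $p_{g,Y}$. They form an orbit in a
real representation of $\Sym_3$, so they lie on a sphere and are affinely
independent. They all have the value $1$ at $\ell_Y$, so they are linearly
independent. The same holds for $Y'$. The six pairs $(p_{g,Y},p_{g,Y'})$ are
distinct. Hence the six products are linearly independent, and (2) follows.

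\smallskip\noindent\emph{Other skeletons.}
Write $c(e)=N(e)$, and $c^\gamma(e)=N(\gamma e)$ for $\gamma\in\Gamma$. Each
$\gamma$ is an ordered isomorphism onto the skeleton of $gN$ for one
$g\in\Sym_k$, and we say that it \emph{induces} $g$. If $gN\ne N$, then
$c^\gamma\ne c$. Let $\Gamma_0\le\Gamma$ be the subgroup which preserves the type
at every slot.

Call $T$ \emph{safe} if every $\gamma\in\Gamma$ which preserves the types outside
$T$ lies in $\Gamma_0$. This holds if $\Gamma_0=\Gamma$. By counting, it also holds
if all slots of $T$ have the same type.

Let $T$ be safe, with $|T|\le5$. Let $S$ consist of $W$, the types in $T$, and, for
every $\gamma$ which changes the type at some slot $e\notin T$, one such type
$[c(e)]$. Since $|\Gamma|\le8$, we have $|S|<r$. Lemma \ref{le:test} gives
\begin{equation}\label{eq:safe}
\Phi(gN)=\kappa\sum_{\substack{\gamma\in\Gamma_0\\ \gamma\text{ induces }g}}\
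\prod_{e\in T}\varphi_e\bigl(c^\gamma(e)\bigr).
\end{equation}
Each $\varphi_e$ below is non-negative on $[c(e)]$ and positive at $c(e)$, so
$\Phi(N)\ne0$. It remains to make the unwanted summands vanish.

\smallskip\noindent\emph{Three terminals.}
For (1), let $gN\ne N$. By (d), at most one $\gamma\in\Gamma_0$ induces $g$. If
there is none, take $T=\emptyset$. Otherwise take $T=\{e\}$ with
$c^\gamma(e)\ne c(e)$, and use (\ref{eq:sphere}) with $y_0=c^\gamma(e)$.

For (2), let $\varphi_e$ be the indicator of $c(e)$ on its type, using (III). We
need a safe $T$ on which every $\gamma\in\Gamma_0$ with $c^\gamma\ne c$ changes
$c$. If $\Gamma_0=\Gamma$, take one slot for each such $\gamma$. If $\Gamma_0$
fixes $c$, take $T=\emptyset$. In the remaining case $\Gamma_0$ has prime order,
because $\Gamma$ embeds in $\Sym_3$. Take for $T$ an orbit of $\Gamma_0$ on which
$c$ is not invariant. All its slots have the same type. The elements of $\Gamma_0$
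which fix $c$ on $T$ form a proper subgroup, which is therefore trivial.

\smallskip\noindent\emph{Two terminals.}
We may assume that $X=\{N,\overline N\}$ with $N\ne\overline N$. We find a test
with $\Phi(\overline N)=0$ using only (\ref{eq:sphere}), which proves both (1) and
(2). Let $R$ be the set of elements of $\Gamma_0$ which exchange the terminals. For
each $\tau\in R$ choose a slot $e_\tau$ with $c^\tau(e_\tau)\ne c(e_\tau)$, and use
there the functional (\ref{eq:sphere}) with $y_0=c^\tau(e_\tau)$. We must check that
$T=\{e_\tau:\tau\in R\}$ is safe, and that no slot is given two different values
$y_0$. Both are clear if $|R|\le1$, so let $|R|\geq2$.

In case (b), $R=\{\tau,\tau'\}$ and $\Gamma_0=\Gamma\cong\Z_2\times\Z_2$, so $T$ is
safe. We can choose $e_\tau\ne e_{\tau'}$, unless both $c^\tau$ and $c^{\tau'}$
differ from $c$ only at one common slot $e$. The set of slots at which an
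involution changes $c$ is invariant under it. So in the exceptional case $\Gamma$
fixes $e$. It acts on the at most three ends of $e$ through a group of order at
most $2$. Both $\tau$ and $\tau'$ act non-trivially there, so
$c^\tau(e)=c^{\tau'}(e)$.

In case (c) the type of a child has at most two members, so $y_0$ is determined by
the slot. If $\Gamma_0=\Gamma$, then $T$ is safe. Otherwise $|\Gamma_0|=4$ and
$|T|\le2$. Suppose that $\gamma\notin\Gamma_0$ preserves the types outside $T$.
Then $T$ has two slots of different types, and $c^\gamma$ has these two types
exchanged. Since $\Gamma_0$ is normal, it preserves the types of both $c$ and
$c^\gamma$. So it preserves the set $T$ where they differ, and it fixes both slots
of $T$. This contradicts the bound on stabilizers in (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:indep}]
We complete the induction. For (I), consider a relation among at most $r$ averages,
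with non-zero coefficients. By Lemma \ref{le:few}, some content belongs to only one
of the types, say $[N]$. Take the test with $S=W$ and $T=\emptyset$; this is
possible since $|W|<r$. Its values on $[N]$ are non-negative multiples of $\kappa$,
and $\Phi(N)\ne0$. It vanishes on the other types, which is a contradiction.

Now consider a non-trivial relation among the members of at most $b$ types, each of
which occurs in it. Suppose that there are at most $b-1$ contents. By Lemma
\ref{le:one}(2), every content belongs to at least two of the types. This
contradicts Lemma \ref{le:few}. So the relation involves exactly $b$ types, with
distinct contents. This proves (III). By Lemma \ref{le:one}(1), the part of the
relation in one type is not a difference of two members. This proves (II).
\end{proof}

\section{A Complete Invariant}\label{se:complete}

In this section all graphs are $K_5$-minor-free.

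\begin{theorem}\label{th:complete}
There is a complete real-valued invariant $f$ of connected $K_5$-minor-free graphs
with the following splitting formula. There are vectors $v(A),w(B,m)\in\R^r$, for
limbs $A,B$ and integers $m$, such that
\begin{equation}\label{eq:split}
f(A\cdot B)=\sum_{j=1}^r v_j(A)\,w_j(B,|A|)\qquad\text{whenever }|A|\le|B|.
\end{equation}
The polynomial $F(G;z)=\prod_C(z+f(C))$, where $C$ runs over the components of $G$,
is complete on all $K_5$-minor-free graphs, and $\rho_F(n)\le2rn+1$.
\end{theorem}

\subsection{Vectors for Limbs}
A \emph{branch} is a limb with at least one edge whose root lies in exactly one
block. Every limb is obtained by gluing a unique multiset of branches at the root.
We shall define $v$ on branches and extend it by
\[
v_j(A\cdot A')=v_j(A)v_j(A'),\qquad v_j(K_1)=1.
\]

Let $\cL_m$ be the set of limbs all of whose branches have fewer than $m$ vertices.
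Suppose that $v$ is defined on $\cL_m$, and that
\begin{itemize}
\item[$(*)$] every square submatrix of the matrix with columns $v(A)$,
$A\in\cL_m$, is non-singular.
\end{itemize}
This holds for $\cL_2=\{K_1\}$.

A branch of order $m$ is a rooted block, labeled by the limbs hanging from its
other vertices. These limbs lie in $\cL_m$. By Proposition \ref{prop:terms} and
Theorem \ref{th:indep}, the branches of order $m$ are vectors in $\cV_1$, and any
$r$ or fewer of them are linearly independent. Let $E_m$ be their span. We choose
$\varphi_1,\dots,\varphi_r\in E_m^*$, and put $v_j(D)=\varphi_j(D)$ for each branch
$D$ of order $m$.

\begin{lemma}\label{le:generic}
For almost every choice of $\varphi_1,\dots,\varphi_r$, condition $(*)$ holds for
$\cL_{m+1}$.
\end{lemma}

\begin{proof}
A multiset of branches of order $m$ defines the polynomial
$p(\varphi)=\prod_D\varphi(D)$ on $E_m^*$. We first show that at most $r$ distinct
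multisets give linearly independent polynomials. By homogeneity we may assume that
they have the same size. Fix one of them, with multiplicities $\mu(D)$. For each of
the others choose a branch which occurs in it more often, and let $S$ be the set of
these branches. As before, take $\ell_0$ vanishing exactly on the branches in $S$,
and functionals $\ell_D$ dual to them. Substitute
$\varphi=\ell_0+\sum_{D\in S}z_D\ell_D$. The monomial $\prod_{D\in S}z_D^{\mu(D)}$
then occurs in the fixed polynomial and in none of the others.

Now take $s\le r$ distinct limbs $A_i\in\cL_{m+1}$ and $s$ coordinates. Let $p_i$
be the polynomial of the branches of order $m$ in $A_i$, and let $A_i'\in\cL_m$
consist of the other branches. The submatrix has the entries
$p_i(\varphi_j)v_j(A_i')$. Group its columns according to $p_i$. Within a group the
$A_i'$ are distinct.

For each $j$, the determinant is linear in the vector of the values of the distinct
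polynomials at $\varphi_j$. By the first paragraph these vectors span the whole
space. If the determinant vanished identically, it would therefore also vanish
when they are replaced by unit vectors. Assign to each group as many rows as it has
columns. The matrix becomes block diagonal, and its blocks are non-singular by
$(*)$. So the determinant is a non-zero polynomial in $\varphi_1,\dots,\varphi_r$.
There are only countably many such determinants.
\end{proof}

By induction $v$ is defined on all limbs, and any $r$ or fewer limbs have linearly
independent vectors.

Suppose that $\sum\lambda_iv(A_i)=0$ for limbs $A_i$ of equal order. This relation
persists when a fixed limb is glued to their roots. It also persists when they are
inserted as one label of a fixed rooted block. Indeed, the resulting branches
satisfy the relation in $\cV_1$, and they have equal order, so the same functionals
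are applied to all of them.

\subsection{Removing the Root}

\begin{proof}[Proof of Theorem \ref{th:complete}]
Let $G$ be connected, of order $n$. Consider the tree whose nodes are the vertices
and the blocks of $G$, joined by containment. A \emph{centroid} is a node whose
removal leaves no component containing more than $n/2$ vertices of $G$. Centroids
exist. Every edge on the path between two centroids splits the vertices of $G$
evenly, so no inner node of this path is a vertex of $G$. Hence, if there are
several centroids, exactly one is a block, and we choose that one.

If the chosen centroid is a vertex, root $G$ there and take the vector
$v(G)\in\R^r$. If it is a block, label it by the limbs hanging from it and take its
term in $\cV_0$. By Theorem \ref{th:indep} and $(*)$, non-isomorphic graphs get
distinct non-zero vectors in $\R^r\oplus\cV_0$. For $n=1,2,\dots$ in turn, choose a
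linear functional on this space whose values on the graphs of order $n$ differ from
each other and from all earlier values. This defines a complete invariant $f$. By
unique factorization, $F$ is complete as well.

Let $G=A\cdot B$ with $|A|\le|B|$. Then $|B|>n/2$. So the chosen centroid is a
vertex or a block of $B$, and it is determined by $B$ and $|A|$. Following the path
from the root of $B$ to the centroid, we see that a relation
$\sum\lambda_iv(A_i)=0$ among limbs of order $|A|$ implies
$\sum\lambda_if(A_i\cdot B)=0$. So for fixed $B$ and $|A|$ the value $f(A\cdot B)$
is a linear function of $v(A)$. This is (\ref{eq:split}).

Consider the matrix $\bigl(f(A\cdot B)\bigr)$ for limbs $A,B$ with $|A|\le n$. Write
it as the sum of its part with $|A|\le|B|$ and its part with $|A|>|B|$. By
(\ref{eq:split}), each value of $|A|$ contributes at most $r$ to the rank of the
first part. Likewise, each value of $|B|<n$ contributes at most $r$ to the rank of
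the second. Adding $z$ to all entries raises the rank by at most $1$. Further
components of $B$ only multiply a column by a scalar. Hence
$\rho_F(n)\le2rn+1$.
\end{proof}

\section{Conclusions and Open Problems}\label{se:conclu}

From tree-width $4$ on, the existence of mates does not depend on what a graph
polynomial counts. It follows from any linear relation at articulations, and so it
cannot be avoided by adding variables or by combining finitely many
$\MSOL$-definable polynomials. Without a $K_5$ minor no such conclusion holds, even
if the exponentially many limbs of order at most $n$ span a space of dimension
$O(n)$. Since almost all graphs have no articulation, none of this bears on the
conjecture of \cite{BPR} that almost all graphs are determined by their Tutte
polynomial.

The proof of Theorem \ref{th:complete} chooses new functionals for each order $m$.
We were not able to use the same ones for all $m$, so the case of bounded rank
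remains open on the $K_5$-minor-free side.

\begin{problem}\label{pr:finite}
Is there a complete invariant of $K_5$-minor-free graphs, or of planar graphs, with
bounded $\rho_f$? Is there one which is an $\MSOL$-definable polynomial?
\end{problem}

Theorems \ref{th:mates} and \ref{th:complete} do not cover the addable classes
which contain $K_5$ but omit some graph of tree-width $4$.

\begin{problem}
Characterize all addable minor-closed classes which have a complete splitting
invariant.
\end{problem}

\end{document}
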